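\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Op}{Op}

\title[The sharp constant in Tsirelson's precession problem]
{The Sharp Constant in Tsirelson's Precession Problem:
Exact Characterization and Certified Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The position of a harmonic oscillator is measured at one of three equally
spaced times of its period, chosen at random. Classically, the outcome is
positive with probability at most \(2/3\). Tsirelson observed in 2006 that
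quantum states exceed this value, and the best quantum constant
\(\mathcal T\) has been known to satisfy
\(0.709364\le\mathcal T<0.7309\). We determine \(\mathcal T\). We show that
Tsirelson's operator commutes with a Jacobi matrix in the Hermite basis,
under a suitable boundary condition at infinity. This gives
\[
\mathcal T=\frac12+\frac1{\sqrt{2\pi\kappa_*}}
\sum_{j=0}^\infty\binom{6j}{3j}\frac{\alpha_j(\kappa_*)}{64^j(1-2j)},
\]
where \(1/\kappa_*\) is the norm of an explicit positive Hilbert--Schmidt
operator on \(\ell^2(\mathbb N_0)\), and the polynomials \(\alpha_j\) are
given by a recursion with integer coefficients. The optimal state is unique
and stable, it is given by the same recursion, and it has infinite energy.
A finite recursive scheme yields convergent lower and upper bounds, and we
prove that \(0.70936<\mathcal T<0.70937\).
\end{abstract}

\maketitle

\section{Introduction and main results}

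Linear combinations of position and momentum do not commute. Their
distributions can therefore violate inequalities that hold for every
classical ensemble. Two well-known instances are quantum backflow
\cite{BrackenMelloy,TLN} and integrals of Wigner functions that fall outside
\([0,1]\) \cite{Werner}. The largest violation is the top of the spectrum of
an explicit bounded operator, and it is usually known only from numerical
truncations.

Tsirelson's precession problem \cite{Tsirelson} is one of the simplest
questions of this kind. On \(L^2(\mathbb R)\), let \(p=-i\,d/dx\) and
\[
X_k=x\cos\frac{2\pi k}3+p\sin\frac{2\pi k}3,\qquad k=0,1,2.
\]
These are the positions of a harmonic oscillator at three equally spaced
times of its period. For a unit vector \(\psi\), set
\[
\mathcal P(\psi)=\frac13\sum_{k=0}^2
\langle\psi,\mathbf 1_{(0,\infty)}(X_k)\psi\rangle,
\qquad
\mathcal T=\sup_{\|\psi\|=1}\mathcal P(\psi).
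\]
Since \(X_0+X_1+X_2=0\), the classical analogue of \(\mathcal P\) never
exceeds \(2/3\). The problem is to determine \(\mathcal T\). Equivalently,
one asks for the top of the spectrum of
\begin{equation}\label{def-Q}
Q=\frac13\sum_{k=0}^2\sgn X_k,
\qquad\text{since}\quad
\mathcal P(\psi)=\frac12+\frac12\langle\psi,Q\psi\rangle.
\end{equation}

Tsirelson \cite{Tsirelson} showed that \(\mathcal T>2/3\) and found
numerically that \(\mathcal T\approx0.71\). Zaw, Aw, Lasmar and Scarani
\cite{ZALS} developed his observation into a test of nonclassicality, and
derived an upper bound close to \(0.8226\) from the estimates of Werner
\cite{Werner}. The test has since been used to witness entanglement
\cite{JZS}, and a spin version has been carried out experimentally
\cite{Vaartjes}. To our knowledge, the best rigorous result is the
following one, due to Zaw and Scarani \cite{ZawScarani}.

\begin{theoremA}
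We have
\[
0.709364\le\mathcal T\le
\frac12+\frac16\Bigl(1+\frac2\pi\sqrt{3\ln2}\Bigr)^{1/2}=0.7308\ldots
\]
\end{theoremA}

The lower bound comes from large truncations of \(Q\) in the Hermite basis,
and the upper bound from the Hilbert--Schmidt norm of \(9Q^2-I\). On the
basis of a numerical extrapolation, they conjectured that the lower bound is
essentially the true value. In this paper we give a formula for
\(\mathcal T\), describe the optimal state, and confirm this prediction to
five decimal places.

We first fix some notation. Let \(\varphi_n\), \(n\in\mathbb N_0\), be the
normalized Hermite functions with positive leading coefficients. We identify
\(\sum c_n\varphi_n\) with the sequence \(c\in\ell^2(\mathbb N_0)\), and we
write \(u_n=\varphi_n(0)\) and \(v_n=\varphi_n'(0)\). For
\(j\in\mathbb N_0\), set
\[
\varepsilon_j=\prod_{i=0}^{j-1}
\frac{(6i+1)(6i+2)(6i+3)}{(6i+4)(6i+5)(6i+6)},
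\qquad
h_j=\sum_{i=0}^j\varepsilon_i,
\qquad
\gamma_j=\frac1{(6j+1)(6j+2)(6j+3)\,\varepsilon_j}.
\]
By Proposition~\ref{P-ground}, the matrix
\(S=(\sqrt{\gamma_j}\,h_{\min\{j,k\}}\sqrt{\gamma_k})_{j,k\ge0}\) defines a
positive Hilbert--Schmidt operator. We put
\[
\kappa_*=\|S\|_{\ell^2\to\ell^2}^{-1}.
\]
Next, define polynomials \(\alpha_j(\kappa)\), \(\beta_j(\kappa)\) by
\(\alpha_0=1\), \(\beta_{-1}=0\) and
\begin{align}
(6j+1)(6j+3)\,\beta_j&=6j(6j-2)\,\beta_{j-1}+\alpha_j,\label{rec-beta}\\
(6j+5)\,\alpha_{j+1}&=(6j+2)\,\alpha_j-\kappa\,\beta_j,\label{rec-alpha}
\end{align}
for \(j\in\mathbb N_0\), and set
\[
t_j(\kappa)=\binom{6j}{3j}\frac{\alpha_j(\kappa)}{64^j(2j-1)},\qquad j\ge1.
\]
Our first main result is the following.

\begin{theorem}\label{T-main}
The sharp constant is
\begin{equation}\label{formula}
\mathcal T=\frac12+\frac1{\sqrt{2\pi\kappa_*}}
\Bigl(1-\sum_{j=1}^\infty t_j(\kappa_*)\Bigr).
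\end{equation}
Up to a phase, it is attained only at the unit vector \(\psi_*\)
proportional to
\begin{equation}\label{optimal}
\sum_{j=0}^\infty\Bigl(\alpha_j(\kappa_*)\,u_{6j}\,\varphi_{6j}
+\sqrt{\kappa_*/2}\;\beta_j(\kappa_*)\,v_{6j+3}\,\varphi_{6j+3}\Bigr).
\end{equation}
Moreover, every unit vector \(\psi\) satisfies
\begin{equation}\label{stability}
\mathcal T-\mathcal P(\psi)\ge
\frac1{29}\bigl(1-|\langle\psi_*,\psi\rangle|^2\bigr).
\end{equation}
\end{theorem}

Our plan is taken from the work of Jleli and Samet \cite{JleliSamet} on the
second-order Hydrogen Uncertainty Principle. They expand in a Laguerre basis,
separate even and odd indices, and arrive at a positive Hilbert--Schmidt
matrix of the form \(\sqrt{\gamma_j}h_{\min\{j,k\}}\sqrt{\gamma_k}\). They
then locate the critical parameter by a finite recursion, closed with an
explicit estimate of the tail. Here the basis consists of the Hermite
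functions, which are the Laguerre functions of parameters \(\pm1/2\) in the
variable \(x^2\).

This plan cannot be applied to \(Q\) itself, which is not compact and has a
full matrix with entries of both signs. The additional ingredient is a
commutation relation. For an arbitrary sequence \(c\), set
\begin{equation}\label{def-C}
(Cc)_n=b_nc_{n+3}+b_{n-3}c_{n-3},\qquad b_n=\sqrt{(n+1)(n+2)(n+3)},
\end{equation}
where \(b_{-1}=b_{-2}=b_{-3}=0\). We call a nonzero sequence \(c\) an
\emph{admissible solution} if it is supported in one residue class modulo
\(3\), satisfies \(Cc=ac\) for some \(a\in\mathbb R\), and obeys
\begin{equation}\label{BC}
c_n=O(n^{-1})\qquad\text{as }n\to\infty\text{ through even values}.
\end{equation}

\begin{theorem}\label{T-diag}
Every admissible solution belongs to \(\ell^2(\mathbb N_0)\) and is an
eigenvector of \(Q\). There is an orthonormal basis of
\(\ell^2(\mathbb N_0)\) consisting of admissible solutions.
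\end{theorem}

The use of a commuting second-order operator goes back to Slepian and Pollak
\cite{SlepianPollak}; see Gr\"unbaum \cite{Grunbaum} for a discrete version.
The matrix \(C\) is the generator of cubic squeezing, and it is known not to
be essentially self-adjoint \cite{Nagel}. Condition \eqref{BC} selects an
extension that commutes with \(Q\). A choice of the same nature appears in
the work of Connes and Moscovici \cite{ConnesMoscovici} on the prolate
operator. We have not seen the relation between \(C\) and \(Q\) elsewhere.

We now describe a scheme for evaluating \eqref{formula}. For \(j\ge1\) and
\(n=6j\), let
\begin{equation}\label{def-Psi}
\Psi_j(\vartheta;\kappa)=\frac1{n(n-2)}
\left(\frac{(n+1)(n+2)(n+3)\,\vartheta}{n+5+\vartheta}-\kappa\right).
\end{equation}
Given \(N\in\mathbb N_0\) and \(\vartheta_N\ge3\), consider the finite
recursion and the scalar equation
\begin{equation}\label{scheme}
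\vartheta_{j-1}=\Psi_j(\vartheta_j;\kappa)\quad(1\le j\le N),
\qquad
\kappa=\frac{6\vartheta_0}{5+\vartheta_0}.
\end{equation}

\begin{theorem}\label{T-scheme}
Let \(N\in\mathbb N_0\).
\begin{itemize}
\item[\rm(i)] For each \(\vartheta_N\ge3\), \eqref{scheme} has exactly one
solution \(\kappa=K_N(\vartheta_N)\) in \((0,6)\).
\item[\rm(ii)] Let \(\underline\kappa=K_N(3)\) and
\(\overline\kappa=K_N(3+\frac3{2N+1})\). Then
\(\underline\kappa\le\kappa_*\le\overline\kappa\), and
\[
\frac{1-\sum_{j=1}^Nt_j(\underline\kappa)
-\frac{2N+5}3\,t_{N+1}(\underline\kappa)}{\sqrt{2\pi\overline\kappa}}
\le\mathcal T-\frac12\le
\frac{1-\sum_{j=1}^Nt_j(\overline\kappa)}{\sqrt{2\pi\underline\kappa}}.
\]
\item[\rm(iii)] Both enclosures in {\rm(ii)} have width \(O(N^{-3/2})\) as
\(N\to\infty\).
\end{itemize}
\end{theorem}

With more accurate terminal values, eight steps of the recursion give the
following bounds.

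\begin{corollary}\label{C-num}
We have \(3.11075<\kappa_*<3.11083\) and
\[
0.70936<\mathcal T<0.70937.
\]
\end{corollary}

The improvement over Theorem~A lies in the upper bound. Combined with the
lower bound of Theorem~A, it reduces the width of the known enclosure from
more than \(2\cdot10^{-2}\) to \(6\cdot10^{-6}\).

Theorem~\ref{T-main} also gives the sharp constants in two equivalent
problems. The equivalences themselves are known; see \cite{ZawScarani}, and
also \cite{TLN}.

\begin{corollary}\label{C-app}
The following statements hold.
\begin{itemize}
\item[\rm(i)] The state \(\psi_*\) has infinite energy. Thus no state of
finite energy attains \(\mathcal T\).
\item[\rm(ii)] Divide the phase plane into six sectors of angle \(\pi/3\),
and let \(\Omega\) be the union of three alternate ones. The integral over
\(\Omega\) of the Wigner function of a normalized Schwartz function has
supremum \(3\mathcal T-1\) and infimum \(2-3\mathcal T\).
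\item[\rm(iii)] For a free particle and two times \(\tau_1<\tau_2\), the
maximum over all states of
\[
\Pr(x+\tau_1p>0)-\Pr(x+\tau_2p>0)-\Pr(p<0)
\]
is \(3\mathcal T-2\in(0.12808,\,0.12811)\).
\end{itemize}
\end{corollary}

The quantity in (iii) is nonpositive for classical particles, and it
measures backflow without any restriction on the momentum. The constant of
Bracken and Melloy \cite{BrackenMelloy}, in which only states of positive
momentum are allowed, is not determined here.

In Section~\ref{sec2}, we compute the matrix of \(Q\) and split it into
three sectors. In Section~\ref{sec3}, we prove Theorem~\ref{T-diag} and
construct a distinguished eigenvalue \(\lambda_*\) of \(Q\) from the
operator \(S\). Section~\ref{sec4} contains the recursive estimates for
\(\lambda_*\). In Section~\ref{sec5}, we show that \(\lambda_*\) is the
largest eigenvalue and complete the proofs.

\section{Functional framework and reduction to three sectors}\label{sec2}

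Recall that \(-\varphi_n''+x^2\varphi_n=(2n+1)\varphi_n\), that \(u_n=0\)
for odd \(n\), and that \(v_n=0\) for even \(n\). For even \(n\), we have
\begin{equation}\label{uv}
u_{n+2}=-\sqrt{\frac{n+1}{n+2}}\,u_n,\qquad
v_{n+1}=\sqrt{2(n+1)}\,u_n,\qquad
u_n^2=\frac1{\sqrt\pi\,2^n}\binom n{n/2}.
\end{equation}
In particular, \(u_n=O(n^{-1/4})\) and \(v_n=O(n^{1/4})\). The parity
operator \(\Pi\varphi_n=(-1)^n\varphi_n\) anticommutes with each \(X_k\),
and hence with \(Q\). The next lemma is well known \cite{Tsirelson,ZALS}.

\begin{lemma}\label{L-matrix}
The entry \(Q_{nm}=\langle\varphi_n,Q\varphi_m\rangle\) equals
\(\langle\varphi_n,(\sgn x)\varphi_m\rangle\) if \(3\) divides \(m-n\), and
vanishes otherwise. Its nonzero values are
\begin{equation}\label{Q-entries}
Q_{nm}=Q_{mn}=\frac{u_nv_m}{m-n},
\qquad n\text{ even},\quad m\text{ odd},\quad m\equiv n\pmod3.
\end{equation}
\end{lemma}

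\begin{proof}
We have \(X_k=R^kxR^{-k}\), where \(R\varphi_n=e^{2\pi in/3}\varphi_n\).
Averaging over \(k\) gives the first assertion. Entries with \(m-n\) even
vanish by parity. For \(n\) even and \(m\) odd, integrating
\[
(\varphi_n'\varphi_m-\varphi_n\varphi_m')'=2(m-n)\varphi_n\varphi_m
\]
over \((0,\infty)\) gives \eqref{Q-entries}.
\end{proof}

Thus both \(Q\) and \(C\) preserve the sectors
\[
I_\nu=\{n\in\mathbb N_0:n\equiv\nu\ (\mathrm{mod}\ 3)\},
\qquad\nu\in\{0,2,4\},
\]
and both exchange even and odd indices.

\begin{lemma}\label{L-commute}
For every \(l\in\mathbb N_0\), the sequences \(C(Q\varphi_l)\) and
\(Q(C\varphi_l)\) coincide.
\end{lemma}

\begin{proof}
On finite combinations of Hermite functions, \(C\) is the sum of the cubes
of the annihilation and creation operators. Hence
\[
Cf=2^{-3/2}\bigl((x+\partial_x)^3+(x-\partial_x)^3\bigr)f
=2^{-1/2}\bigl(x^3f+3(xf')'\bigr).
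\]
For such \(f\) and \(g\), it follows that
\[
\int_{\mathbb R}\sgn(x)\bigl(g\,Cf-f\,Cg\bigr)\,dx
=\frac3{\sqrt2}\int_{\mathbb R}\sgn(x)\bigl(x(f'g-fg')\bigr)'\,dx=0,
\]
because \(x(f'g-fg')\) vanishes at \(0\) and at \(\pm\infty\). By
Lemma~\ref{L-matrix}, this gives
\(\langle C\varphi_n,Q\varphi_l\rangle
=\langle\varphi_n,QC\varphi_l\rangle\)
when \(n\) and \(l\) lie in the same sector. Otherwise both sides are zero.
\end{proof}

\section{Spectral decomposition and discrete reduction}\label{sec3}

All matrices in this section are real, and we work with real sequences.

\subsection{The Green operator}

Fix \(\nu\in\{0,2,4\}\). The even elements of \(I_\nu\) are
\(n_j=\nu+6j\), \(j\in\mathbb N_0\). The odd elements are the numbers
\(n_j+3\), together with \(1\) when \(\nu=4\). Define
\[
\zeta_0=1,\qquad
\zeta_{j+1}=\frac{b_{n_j}}{b_{n_j+3}}\,\zeta_j,\qquad
\eta_j=\frac1{b_{n_j}\zeta_j}.
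\]
Since \(b_{n_j}/b_{n_j+3}=1-\frac3{4j}+O(j^{-2})\), each of \(\zeta_j\) and
\(\eta_j\) is asymptotic to a positive multiple of \(j^{-3/4}\). Note also
that
\begin{equation}\label{eta}
b_{n_j}\eta_j=\frac1{\zeta_j}\quad(j\ge0),\qquad
b_{n_j-3}\,\eta_{j-1}=\frac1{\zeta_j}\quad(j\ge1).
\end{equation}

If \(\nu=4\), let \(z\) be the sequence with \(z_1=-1/b_1\),
\(z_{n_j+3}=(-1)^j\eta_j\), and all other entries zero. If \(\nu\ne4\), let
\(z=0\). Solving the equations successively and using \eqref{eta}, we see
that the solutions of \(Co=0\) supported on the odd elements of \(I_\nu\)
are exactly the multiples of \(z\).

Let \(\mathcal E\) and \(\mathcal O\) be the subspaces of \(\ell^2(I_\nu)\)
supported on even and on odd indices, respectively, and let
\(\mathcal O'=\{o\in\mathcal O:\langle o,z\rangle=0\}\). Define
\(G_0:\mathcal E\to\mathcal O\) by
\[
(G_0e)_{n_j+3}=(-1)^j\eta_j\sum_{i=0}^j(-1)^i\zeta_i\,e_{n_i},
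\]
with \((G_0e)_1=0\) when \(\nu=4\). Let \(G:\mathcal E\to\mathcal O'\) be
\(G_0\) followed by the orthogonal projection onto \(\mathcal O'\).

\begin{lemma}\label{L-Green}
The operator \(G\) is Hilbert--Schmidt. For \(e\in\mathcal E\) and
\(o\in\mathcal O'\),
\[
CGe=e,\qquad CG^*o=o,\qquad
(Ge)_m=O(m^{-3/4}),\qquad (G^*o)_n=O(n^{-1}).
\]
\end{lemma}

\begin{proof}
The sequences \(\zeta\) and \(\eta\) are square summable, so \(G_0\) and
\(G\) are Hilbert--Schmidt. By \eqref{eta}, \(CG_0e=e\). Since \(Ge-G_0e\)
is a multiple of \(z\), we get \(CGe=e\), and the bound on \(Ge\) follows
from the Cauchy--Schwarz inequality. Next, \(G^*o=G_0^*o\), so that
\[
|(G^*o)_{n_j}|\le\zeta_j\sum_{k\ge j}\eta_k|o_{n_k+3}|
=O(j^{-3/4}\cdot j^{-1/4}).
\]
Finally, let \(f\in\mathcal O\) have finite support. Then \(C(GCf-f)=0\),
so \(GCf-f\) is a multiple of \(z\). Hence
\[
\langle CG^*o,f\rangle=\langle G^*o,Cf\rangle
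=\langle o,GCf\rangle=\langle o,f\rangle,
\]
which proves \(CG^*o=o\).
\end{proof}

\subsection{Proof of Theorem~\ref{T-diag}}

\begin{proof}
Let \(c\) be an admissible solution supported in \(I_\nu\). Write
\(c=e+o\), where \(e\) and \(o\) are supported on even and odd indices. By
\eqref{BC}, \(e\in\mathcal E\). Since \(Co=ae\), the sequence \(o-aGe\) is a
multiple of \(z\). Thus \(o_m=O(m^{-3/4})\) and \(c\in\ell^2\).

Fix \(l\in I_\nu\) and put \(q=Q\varphi_l\). By Lemma~\ref{L-commute},
\(Cq=QC\varphi_l\in\ell^2\), and
\[
(CQc)_l=\langle QC\varphi_l,c\rangle=\langle Cq,c\rangle.
\]
For \(N\in I_\nu\), summation by parts gives
\[
\sum_{k\le N}(Cq)_kc_k-a\sum_{k\le N}q_kc_k
=b_N\,(q_{N+3}c_N-q_Nc_{N+3}).
\]
We have \(b_N=O(N^{3/2})\). If \(l\) is even, then \eqref{Q-entries} shows
that \(q\) is supported on odd indices, with \(q_m=O(m^{-3/4})\). The
right-hand side then involves only even entries of \(c\), and it is
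\(O(N^{-1/4})\) by \eqref{BC}. If \(l\) is odd, then \(q\) is supported on
even indices, with \(q_n=O(n^{-5/4})\), and the right-hand side is
\(O(N^{-1/2})\). In both cases,
\[
(CQc)_l=a\langle q,c\rangle=a(Qc)_l.
\]
A solution of \(Cc=ac\) in \(I_\nu\) is determined by its first entry.
Therefore \(Qc\) is a multiple of \(c\).

It remains to prove completeness. By Lemma~\ref{L-Green}, \(G\) is compact,
and \(G\) and \(G^*\) are injective. Hence there are orthonormal bases
\((e^{(k)})\) of \(\mathcal E\) and \((o^{(k)})\) of \(\mathcal O'\), and
numbers \(a_k>0\), such that
\[
o^{(k)}=a_kGe^{(k)},\qquad e^{(k)}=a_kG^*o^{(k)}.
\]
By Lemma~\ref{L-Green}, the vectors \((e^{(k)}\pm o^{(k)})/\sqrt2\) are
admissible solutions with \(a=\pm a_k\). Together with \(z/\|z\|\) when
\(\nu=4\), they form an orthonormal basis of \(\ell^2(I_\nu)\).
\end{proof}

\subsection{Two distinguished eigenvectors}

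From now on, \(z\) denotes the nonzero sequence constructed above in the
sector \(I_4\). It is an admissible solution, so \(Qz\) is a multiple of
\(z\). As \(Q\) exchanges even and odd indices,
\begin{equation}\label{zero-mode}
Qz=0.
\end{equation}
The second eigenvector lies in the sector \(I_0\).

\begin{proposition}\label{P-ground}
The operator \(S\) is positive and Hilbert--Schmidt. The numbers
\(\alpha_j(\kappa_*)\) and \(\beta_j(\kappa_*)\) are positive, and
\begin{equation}\label{def-theta}
\theta_j:=\frac{\kappa_*\beta_j(\kappa_*)}{\alpha_{j+1}(\kappa_*)}
\longrightarrow3\qquad\text{as }j\to\infty.
\end{equation}
The series \eqref{optimal} defines an eigenvector of \(Q\) with eigenvalue
\begin{equation}\label{def-lambda}
\lambda_*=\sqrt{\frac2{\pi\kappa_*}}
\Bigl(1-\sum_{j=1}^\infty t_j(\kappa_*)\Bigr).
\end{equation}
Its coefficient of index \(6j+3\) is asymptotic in modulus to a positive
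multiple of \(j^{-3/4}\).
\end{proposition}

\begin{proof}
For \(\nu=0\), we have \(G=G_0\), \(\zeta_j^2=\varepsilon_j\) and
\(\eta_j^2=\gamma_j\). Thus the matrix of \(GG^*\) is
\(((-1)^{j+k}S_{jk})\), and \(S\) is positive and Hilbert--Schmidt.

Since the entries of \(S\) are positive, replacing a maximizer of the
quadratic form by its modulus gives a vector \(g\ge0\), \(g\ne0\), with
\(\kappa_*Sg=g\). This equation forces \(g_j>0\) for every \(j\). Set
\begin{equation}\label{fg}
f_j=\sqrt{\kappa_*}\,\zeta_j\sum_{k\ge j}\eta_kg_k>0,
\qquad\text{so that}\qquad
g_j=\sqrt{\kappa_*}\,\eta_j\sum_{i\le j}\zeta_if_i.
\end{equation}
By Lemma~\ref{L-Green}, the sequence in \(I_0\) given by
\(c_{6j}=(-1)^jf_j\) and \(c_{6j+3}=(-1)^{j+1}g_j\) is an admissible
solution with \(a=-\sqrt{\kappa_*}\). We normalize it by \(c_0=u_0\) and
write
\[
c_{6j}=\alpha_ju_{6j},\qquad
c_{6j+3}=\sqrt{\kappa_*/2}\;\beta_jv_{6j+3}.
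\]
By \eqref{uv}, \(u_{6j}\) has the sign \((-1)^j\) and \(v_{6j+3}\) has the
sign \((-1)^{j+1}\). Hence \(\alpha_j,\beta_j>0\). For \(n=6j\), \eqref{uv}
also gives
\begin{align*}
b_nv_{n+3}&=-\sqrt2\,(n+1)(n+3)\,u_n,
&b_{n-3}v_{n-3}&=\sqrt2\,n(n-2)\,u_n,\\
b_nu_n&=-\frac{n+2}{\sqrt2}\,v_{n+3},
&b_{n+3}u_{n+6}&=\frac{n+5}{\sqrt2}\,v_{n+3}.
\end{align*}
Consequently, the equations \(Cc=-\sqrt{\kappa_*}\,c\) at the indices
\(6j\) and \(6j+3\) are \eqref{rec-beta} and \eqref{rec-alpha} with
\(\kappa=\kappa_*\). Thus \(c\) is the vector \eqref{optimal}.

By Theorem~\ref{T-diag}, \(Qc=\lambda c\) for some \(\lambda\). Since
\(\beta_0=1/3\), the row of index \(3\) of this equation reads
\[
\lambda\sqrt{\kappa_*/2}\;\frac{v_3}3
=v_3\sum_{j=0}^\infty\frac{u_{6j}^2\alpha_j}{3-6j}.
\]
The last formula in \eqref{uv} now gives \(\lambda=\lambda_*\).

Finally, \eqref{fg} shows that \(g_j\sim L\eta_j\) for some \(L>0\), which
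is the last assertion. Since \(\sum_{k>j}\eta_k^2\sim2j\eta_j^2\), we get
\(f_{j+1}\sim2j\sqrt{\kappa_*}\,L\zeta_j\eta_j^2\). Therefore
\[
\theta_j=\sqrt{2\kappa_*}\;\frac{g_j}{f_{j+1}}\,
\frac{|u_{6j+6}|}{|v_{6j+3}|}
\sim\sqrt2\;\frac{b_{6j}}{2j}\,\frac1{\sqrt{12j}}\longrightarrow3.
\qedhere
\]
\end{proof}

\section{Quantitative approximation of the spectral parameter}\label{sec4}

Throughout this section, \(n=6j\). The function
\(\Psi_j(\vartheta;\kappa)\) is increasing in \(\vartheta>0\) and decreasing
in \(\kappa\), and
\begin{equation}\label{slope}
\Psi_j(\vartheta;\kappa)-\Psi_j(\vartheta';\kappa)
=\frac{(n+1)(n+2)(n+3)(n+5)}
{n(n-2)(n+5+\vartheta)(n+5+\vartheta')}\,(\vartheta-\vartheta').
\end{equation}

\subsection{The recursion and its tail}

\begin{lemma}\label{L-Riccati}
The numbers \(\theta_j\) satisfy \eqref{scheme} with \(\kappa=\kappa_*\) for
every \(N\). If positive numbers \(\kappa,\vartheta_0,\dots,\vartheta_N\)
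satisfy \eqref{scheme}, then
\begin{equation}\label{t-ratio}
t_1(\kappa)=\frac5{8(5+\vartheta_0)},\qquad
\frac{t_{j+1}(\kappa)}{t_j(\kappa)}
=\frac{(n-3)(n+1)(n+5)}{(n+4)(n+6)(n+5+\vartheta_j)}\quad(1\le j\le N).
\end{equation}
\end{lemma}

\begin{proof}
Under the substitution \(\kappa\beta_j=\vartheta_j\alpha_{j+1}\), equation
\eqref{rec-alpha} becomes
\begin{equation}\label{alpha-ratio}
\frac{\alpha_{j+1}}{\alpha_j}=\frac{n+2}{n+5+\vartheta_j}.
\end{equation}
Multiplying \eqref{rec-beta} by \(\kappa/\alpha_j\), we obtain
\(\vartheta_{j-1}=\Psi_j(\vartheta_j;\kappa)\) for \(j\ge1\), and
\(\kappa=6\vartheta_0/(5+\vartheta_0)\) for \(j=0\). This proves the first
assertion. Conversely, given a positive solution of \eqref{scheme}, the
numbers defined by \(\alpha_0=1\), \eqref{alpha-ratio} and the substitution
solve \eqref{rec-beta}--\eqref{rec-alpha} for \(j\le N\). They are therefore
the values \(\alpha_j(\kappa)\) and \(\beta_j(\kappa)\), and
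\eqref{t-ratio} follows from \eqref{alpha-ratio}.
\end{proof}

In particular, \(0<\kappa_*<6\).

\begin{lemma}\label{L-compare}
Let \((\vartheta_j)_{j\ge N}\) be a positive sequence tending to \(3\). If
\(\Psi_j(\vartheta_j;\kappa_*)\le\vartheta_{j-1}\) for all \(j>N\), then
\(\theta_j\le\vartheta_j\) for all \(j\ge N\). The same holds with both
inequalities reversed.
\end{lemma}

\begin{proof}
Put \(d_j=\theta_j-\vartheta_j\). By \eqref{slope} and \eqref{def-theta},
we have \(d_{j-1}\le M_jd_j\) for \(j>N\), where \(M_j>0\) and
\(M_j=1-(3+o(1))/n\). If some \(d_j\) were positive, all later ones would be
positive and eventually increasing. This is impossible, since \(d_j\to0\).
For the reversed inequalities, replace \(d_j\) by \(-d_j\).
\end{proof}

\begin{lemma}\label{L-barrier}
The following bounds hold.
\begin{itemize}
\item[\rm(i)] \(3\le\theta_j\le3+9/(n+3)\) for all \(j\ge0\).
\item[\rm(ii)] If \(\kappa_*\ge3.105\), then
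\(\theta_j\le3+8.655/(n+3.229)\) for all \(j\ge0\).
\item[\rm(iii)] If \(\kappa_*\le3.114\), then
\(\theta_j\ge3+8.654/(n+3.3)\) for all \(j\ge8\).
\end{itemize}
\end{lemma}

\begin{proof}
The inequality \(\Psi_j(3;\kappa)\ge3\) is equivalent to
\(81n+18\ge\kappa(n+8)\). Hence
\begin{equation}\label{invariant}
\Psi_j(\vartheta;\kappa)\ge3\qquad
\text{for }\vartheta\ge3,\quad 0\le\kappa\le6,\quad j\ge1,
\end{equation}
and Lemma~\ref{L-compare} gives \(\theta_j\ge3\).

For the other bounds, let \(\vartheta_j=3+A/(n+q)\) with \(A,q>0\), and let
\(\kappa=81-9A\). Put \(U=3q+A\) and \(V=q-6\). For \(j\ge1\), clearing
denominators gives
\[
\Psi_j(\vartheta_j;\kappa)-\vartheta_{j-1}
=\frac{p_2n^2+p_1n+p_0}{n(n-2)(n+V)\bigl((n+8)(n+q)+A\bigr)},
\]
where
\begin{align*}
p_2&=15Aq-A^2+33A-630,\\
p_1&=6(U+3V)+11UV-\kappa V(q+8)-(8q+A)(\kappa-2U+36),\\
p_0&=V\bigl(6U-\kappa(8q+A)\bigr).
\end{align*}
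We use three choices of the parameters:
\[
\begin{array}{ccc|ccc}
A&q&\kappa&p_2&p_1&p_0\\\hline
9&3&0&-9&-540&-324\\
8.655&3.229&3.105&-0.0891&-485.7\ldots&-8.2\ldots\\
8.654&3.3&3.114&9.06\ldots&-463.6\ldots&-5.8\ldots
\end{array}
\]
In the first two cases the numerator is negative. In the third case it
exceeds \(9n^2-464n-6\), which is positive for \(n\ge54\). Since \(\Psi_j\)
is decreasing in \(\kappa\), Lemma~\ref{L-compare} gives the three remaining
bounds.
\end{proof}

In the rest of this section, \(t_j\) without an argument means
\(t_j(\kappa_*)\).

\begin{lemma}\label{L-tail}
For every \(J\ge1\),
\begin{equation}\label{tail-crude}
\sum_{j\ge J}t_j\le\frac{2J+3}3\,t_J.
\end{equation}
If \(\kappa_*\le3.114\), then
\begin{equation}\label{tail-fine}
\frac{32}5\,t_9\le\sum_{j\ge9}t_j\le\frac{58}9\,t_9.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{t-ratio} and \(\theta_j\ge3\), we have
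\(t_{j+1}/t_j\le1-\frac5{2j}+O(j^{-2})\). Hence \(t_j=O(j^{-5/2})\). For
\(\sigma,\mu\ge0\), set
\[
E_{\sigma,\mu}(n)=(n+\mu-9)(n+4)(n+6)(n^2+8n+\sigma)
-(n+\mu+6)\,n(n-3)(n+1)(n+5).
\]
If \(\theta_j\ge3+\sigma/n\) and \(E_{\sigma,\mu}(n)\ge0\), then
\eqref{t-ratio} gives
\[
t_j\le\frac{n+\mu}9\,t_j-\frac{n+6+\mu}9\,t_{j+1}.
\]
If this holds for all \(j\ge J\), summation yields
\(\sum_{j\ge J}t_j\le\frac{6J+\mu}9t_J\). The same argument applies with all
inequalities reversed. We have
\begin{align*}
E_{0,9}(n)&=72n^3+402n^2+225n,\\
E_{8,4}(n)&=5n^3-143n^2-1018n-960,\\
E_{9,3.6}(n)&=-188.4n^2-1162.8n-1166.4.
\end{align*}
The first polynomial is positive, which proves \eqref{tail-crude}. The
second is positive for \(n\ge54\), and the third is negative. If
\(\kappa_*\le3.114\), Lemma~\ref{L-barrier} gives
\(3+8/n\le\theta_j\le3+9/n\) for \(j\ge9\), and \eqref{tail-fine} follows.
\end{proof}

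\subsection{Convergence of the scheme}

\begin{proposition}\label{P-scheme}
Theorem~\ref{T-scheme} holds with \(\lambda_*/2\) in place of
\(\mathcal T-\frac12\).
\end{proposition}

\begin{proof}
(i) By \eqref{invariant}, the recursion in \eqref{scheme} stays in
\([3,\infty)\) for \(0\le\kappa\le6\). The quantity
\(6\vartheta_0/(5+\vartheta_0)\) lies in \((0,6)\). It is continuous and
nonincreasing in \(\kappa\), and increasing in \(\vartheta_N\). Hence
\(K_N\) is well defined and increasing.

(ii) By Lemma~\ref{L-Riccati}, \(\kappa_*=K_N(\theta_N)\). Thus
Lemma~\ref{L-barrier}(i) gives
\(\underline\kappa\le\kappa_*\le\overline\kappa\). Let
\(\underline\vartheta_j\) and \(\overline\vartheta_j\) be the solutions of
\eqref{scheme} that correspond to \(\underline\kappa\) and
\(\overline\kappa\). The scalar equation gives
\(\underline\vartheta_0\le\theta_0\le\overline\vartheta_0\). By the
monotonicity of \(\Psi_j\) in both variables, induction on \(j\) gives
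\(\underline\vartheta_j\le\theta_j\le\overline\vartheta_j\) for \(j\le N\).
By \eqref{t-ratio},
\[
0<t_j(\overline\kappa)\le t_j\le t_j(\underline\kappa),
\qquad1\le j\le N+1.
\]
Moreover, \(\sum_jt_j\le\frac53t_1<1\). The bounds now follow from
\eqref{def-lambda} and \eqref{tail-crude} with \(J=N+1\).

(iii) Put \(d_j=\overline\vartheta_j-\underline\vartheta_j\ge0\), so that
\(d_N=3/(2N+1)\). Since \(\overline\kappa\ge\underline\kappa\) and
\(\underline\vartheta_j\ge3\), \eqref{slope} gives
\(d_{j-1}\le(1-\frac1{2j}+O(j^{-2}))\,d_j\), uniformly in \(N\). Therefore
\[
d_j=O\bigl((j+1)^{1/2}N^{-3/2}\bigr),\qquad0\le j\le N.
\]
Taking \(j=0\), we get \(\overline\kappa-\underline\kappa=O(N^{-3/2})\).
Also \(\underline\kappa\ge9/4\), because \(\underline\vartheta_0\ge3\). By
\eqref{t-ratio}, uniformly for \(1\le j\le N+1\),
\[
t_j(\underline\kappa)=O(j^{-5/2}),\qquad
\frac{t_j(\underline\kappa)}{t_j(\overline\kappa)}
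=1+O(j^{1/2}N^{-3/2}).
\]
Summing over \(j\) completes the proof.
\end{proof}

\subsection{Numerical bounds}

\begin{proposition}\label{P-num}
We have \(3.11075<\kappa_*<3.11083\) and \(0.41872<\lambda_*<0.41874\).
\end{proposition}

\begin{proof}
Starting from \(3+8.654/51.3\) and \(3+8.655/51.229\) at \(j=8\), we compute
\[
\vartheta_{j-1}^-=\Psi_j(\vartheta_j^-;3.1109),\qquad
\vartheta_{j-1}^+=\Psi_j(\vartheta_j^+;3.1107).
\]
At each step, \(\vartheta_j^-\) is rounded down and \(\vartheta_j^+\) is
rounded up to five decimals. The last two columns of the table below are the
products given by \eqref{t-ratio} for \(\vartheta^+\) and for
\(\vartheta^-\), rounded down and up, respectively.
\[
\begin{array}{c|cc|cc}
j&\vartheta_j^-&\vartheta_j^+&t_{j+1}^-&t_{j+1}^+\\\hline
8&3.16869&3.16895&0.0001528&0.0001529\\
7&3.19103&3.19128&0.0002062&0.0002063\\
6&3.22017&3.22042&0.0002899&0.0002901\\
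5&3.25978&3.26002&0.0004303&0.0004304\\
4&3.31670&3.31694&0.0006879&0.0006881\\
3&3.40542&3.40565&0.0012266&0.0012268\\
2&3.56265&3.56287&0.0026089&0.0026092\\
1&3.91570&3.91591&0.0077680&0.0077684\\
0&5.38334&5.38357&0.0601912&0.0601926
\end{array}
\]
If \(\kappa_*\le3.1109\), then Lemma~\ref{L-barrier}(iii) and monotonicity
give \(\theta_j\ge\vartheta_j^-\) for \(j\le8\), and so
\[
\kappa_*\ge\frac{6\vartheta_0^-}{5+\vartheta_0^-}>3.11075.
\]
If \(\kappa_*\ge3.1107\), then Lemma~\ref{L-barrier}(ii) gives in the same
way \(\theta_j\le\vartheta_j^+\) for \(j\le8\), and so
\[
\kappa_*\le\frac{6\vartheta_0^+}{5+\vartheta_0^+}<3.11083.
\]
At least one of these two hypotheses holds, and the conclusion drawn from
either one implies the other. Hence both conclusions hold, and
\(t_j^-\le t_j\le t_j^+\) for \(1\le j\le9\). Thus
\(0.0734090\le\sum_{j=1}^8t_j\le0.0734119\), and \eqref{tail-fine} yields
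\[
0.074386<\sum_{j=1}^\infty t_j<0.074398.
\]
The bounds on \(\kappa_*\) give
\(0.452378<\sqrt{2/(\pi\kappa_*)}<0.452385\). The bounds on \(\lambda_*\)
follow from \eqref{def-lambda}.
\end{proof}

\section{Identification of the largest eigenvalue}\label{sec5}

\subsection{A trace identity}

The following identity is the one behind the upper bound of Zaw and Scarani
\cite{ZawScarani}. We include a proof for completeness.

\begin{lemma}\label{L-trace}
The operator \(9Q^2-I\) is Hilbert--Schmidt, and
\[
\|9Q^2-I\|_{\mathrm{HS}}^2=\frac{24\ln2}{\pi^2}.
\]
\end{lemma}

\begin{proof}
For \(w\in\mathbb R^2\), let \(W(w)=e^{i(w_1x+w_2p)}\), and let \(\Op\)
denote Weyl quantization. We use the Plancherel formula
\cite[Chapter~1]{Folland}
\begin{equation}\label{Plancherel}
\Bigl\|\int_{\mathbb R^2}\Phi(w)W(w)\,dw\Bigr\|_{\mathrm{HS}}^2
=2\pi\int_{\mathbb R^2}|\Phi(w)|^2\,dw,\qquad\Phi\in L^2(\mathbb R^2).
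\end{equation}
Let \(\omega_k=(\cos\frac{2\pi k}3,\sin\frac{2\pi k}3)\), and let \(y_k\) be
the linear function on phase space whose quantization is \(X_k\). The
functions
\[
f_\delta(y)=\frac1{\pi i}\int_{\delta<|s|<1/\delta}e^{isy}\,\frac{ds}s
\]
are uniformly bounded and converge pointwise to \(\sgn y\) as
\(\delta\to0^+\). For \(k\ne l\), we have \([X_k,X_l]=\pm i\sqrt3/2\), and
the Weyl relations give
\begin{multline*}
f_\delta(X_k)f_\delta(X_l)+f_\delta(X_l)f_\delta(X_k)
-2\Op\bigl(f_\delta(y_k)f_\delta(y_l)\bigr)\\
=\frac2{\pi^2}\iint_{\delta<|s|,|t|<1/\delta}
\frac{1-\cos(\sqrt3\,st/4)}{st}\,W(s\omega_k+t\omega_l)\,ds\,dt.
\end{multline*}
We take matrix elements between Schwartz functions and let
\(\delta\to0^+\). This is justified by dominated convergence, since the
Wigner transform and the matrix elements of \(W\) are then Schwartz
functions.

Because \(y_0+y_1+y_2=0\), we have \(\sum_{k<l}\sgn y_k\sgn y_l=-1\) almost
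everywhere. We sum over \(k<l\) and substitute \(w=s\omega_k+t\omega_l\).
Then \(dw=\frac{\sqrt3}2\,ds\,dt\) and \(st=-\frac43\ell_k\ell_l\), where
\(\ell_k=\det(w,\omega_k)\). This gives
\[
9Q^2-I=\int_{\mathbb R^2}\Phi(w)W(w)\,dw,\qquad
\Phi=-\frac1{\pi^2}\sum_{k<l}\chi\Bigl(\frac{\ell_k\ell_l}{\sqrt3}\Bigr),
\qquad\chi(r)=\frac{1-\cos r}r.
\]

The function \(\Phi\) is invariant under the dihedral group of order
\(12\). It therefore suffices to integrate over the polar angles
\(\phi\in(0,\pi/6)\). There, the numbers \(|\ell_k|/|w|\) are
\[
s_1=\sin\phi\ <\ s_2=\sin(\tfrac\pi3-\phi)\ <\
s_3=\sin(\tfrac\pi3+\phi)=s_1+s_2,
\]
and the \(\ell_k\) of largest modulus has the sign opposite to that of the
other two. Put \(\rho=|w|^2/\sqrt3\), so that
\(dw=\frac{\sqrt3}2\,d\rho\,d\phi\) and
\[
\pi^2\Phi=\chi(s_1s_3\rho)+\chi(s_2s_3\rho)-\chi(s_1s_2\rho).
\]
From \(\int_0^\infty(1-\cos r\rho)\rho^{-2}\,d\rho=\pi|r|/2\), we get
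\[
\int_0^\infty\chi(r\rho)\chi(r'\rho)\,d\rho=\frac\pi{2\max\{r,r'\}},
\qquad r,r'>0.
\]
Consequently,
\[
\pi^4\int_0^\infty\Phi^2\,d\rho
=\frac\pi2\Bigl(\frac1{s_1s_2}-\frac1{s_1s_3}+\frac1{s_2s_3}\Bigr)
=\frac\pi{s_2s_3}.
\]
Finally,
\[
\int_0^{\pi/6}\frac{d\phi}{s_2s_3}
=\int_0^{1/\sqrt3}\frac{4\,dr}{3-r^2}=\frac{2\ln2}{\sqrt3}.
\]
Hence \(\int_{\mathbb R^2}\Phi^2\,dw=12\pi^{-3}\ln2\), and the lemma follows
from \eqref{Plancherel}.
\end{proof}

\subsection{Proof of Theorem~\ref{T-main}}

\begin{proof}
By Proposition~\ref{P-ground} and \eqref{zero-mode}, the vectors
\(\psi_*\), \(\Pi\psi_*\) and \(z\) are eigenvectors of \(Q\), with the
eigenvalues \(\lambda_*\), \(-\lambda_*\) and \(0\). Let \(\mathcal M\) be
the orthogonal complement of their span. It is invariant under \(Q\) and
\(\Pi\). By Proposition~\ref{P-num}, \(9\lambda_*^2-1>0.5779\), and
Lemma~\ref{L-trace} gives
\begin{equation}\label{remainder}
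\bigl\|(9Q^2-I)|_{\mathcal M}\bigr\|_{\mathrm{HS}}^2
=\frac{24\ln2}{\pi^2}-1-2(9\lambda_*^2-1)^2<0.0177.
\end{equation}
By Theorem~\ref{T-diag}, \(Q\) has pure point spectrum, so \(\mathcal M\) is
spanned by eigenvectors of \(Q\). Let \(\mu\) be one of the corresponding
eigenvalues. By \eqref{remainder}, \(\mu\ne0\). Since \(\Pi\) anticommutes
with \(Q\), the number \(-\mu\) is also an eigenvalue on \(\mathcal M\).
Hence \(2(9\mu^2-1)^2<0.0177\), and so \(|\mu|<0.349\).

It follows that \(\langle\psi,Q\psi\rangle\le0.349\|\psi\|^2\) for every
\(\psi\perp\psi_*\). Thus \(\lambda_*\) is the largest eigenvalue of \(Q\),
and it is simple. By \eqref{def-Q},
\begin{equation}\label{T-lambda}
\mathcal T=\frac{1+\lambda_*}2,
\end{equation}
which is \eqref{formula}. Moreover, for every unit vector \(\psi\),
\[
\mathcal T-\mathcal P(\psi)\ge\frac{\lambda_*-0.349}2
\bigl(1-|\langle\psi_*,\psi\rangle|^2\bigr).
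\]
Since \(\lambda_*>0.41872\), this proves \eqref{stability} and the
uniqueness of the optimal state.
\end{proof}

\subsection{Proof of Theorem~\ref{T-scheme} and Corollary~\ref{C-num}}

\begin{proof}
Combine \eqref{T-lambda} with Propositions~\ref{P-scheme} and~\ref{P-num}.
\end{proof}

\subsection{Proof of Corollary~\ref{C-app}}

\begin{proof}
(i) By Proposition~\ref{P-ground}, the coefficients of \(\psi_*\) satisfy
\(|c_{6j+3}|^2\sim Lj^{-3/2}\) for some \(L>0\). Hence
\(\sum_nn|c_n|^2=\infty\).

(ii) After a rotation, which is implemented by a unitary operator,
\(\Omega\) is the set on which exactly two of \(y_0,y_1,y_2\) are positive.
Then \(\sum_k\mathbf 1_{\{y_k>0\}}=1+\mathbf 1_\Omega\) almost everywhere.
The marginals of the Wigner function are the distributions of the \(X_k\),
so its integral over \(\Omega\) is \(3\mathcal P(\psi)-1\). The claim
follows from the density of Schwartz functions and from the identity
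\(\mathcal P(\Pi\psi)=1-\mathcal P(\psi)\).

(iii) Put \(Y_0=x+\tau_1p\), \(Y_1=-x-\tau_2p\) and
\(Y_2=(\tau_2-\tau_1)p\). The quantity to be maximized is
\(\sum_k\Pr(Y_k>0)-2\), and \(Y_0+Y_1+Y_2=0\). After exchanging \(Y_0\) and
\(Y_1\), and multiplying all three operators by the same positive constant,
we have \([Y_0,Y_1]=[X_0,X_1]\). A metaplectic unitary operator
\cite[Chapter~4]{Folland} then carries \((Y_0,Y_1)\) to \((X_0,X_1)\), and
hence \(Y_2\) to \(X_2\). The maximum is therefore \(3\mathcal T-2\), and
the numerical bounds follow from Corollary~\ref{C-num}.
\end{proof}

\end{document}
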